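\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vs}{\boldsymbol{V}_{\!\mathrm{sym}}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\mean}[1]{\langle #1\rangle}

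\title[The nodal surplus distribution]{An elementary proof of the torus
formula for the nodal surplus distribution of a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Band and Berkolaiko expressed the nodal surplus distribution of a
metric graph as an integral over a torus. We give a short, self-contained
proof of their formula in full generality, loops included. The proof uses
no magnetic perturbation and no geometry of the secular manifold, and it
includes a direct argument for the generic simplicity and non-vanishing
of eigenfunctions. Their Gaussian limit theorem for stower and mandarin
graphs follows in under a page.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of an interval has $n-1$
zeros. On a metric graph with first Betti number $\beta$, a generic $n$-th
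eigenfunction has $n-1+\sigma(n)$ zeros, where the \emph{nodal surplus}
$\sigma(n)$ lies between $0$ and $\beta$ \cite{GSW,Ber08}. When the edge
lengths are rationally independent, each value of the surplus has a
limiting frequency \cite{ABB18}. The main theorem of Alon, Band and
Berkolaiko \cite{ABB} gives these frequencies as explicit integrals over a
torus. In the same paper they conjecture a Gaussian limit as
$\beta\to\infty$ and establish it for stowers and mandarins; see
\cite{BG26} for a recent survey.

The proof of the integral formula in \cite{ABB} rests on three earlier
theorems. The first is equidistribution with respect to the Barra--Gaspard
measure on the secular manifold \cite{BarGas,BerWin,CdV15}. This measure is
transferred to the torus by ordering the eigenvalues of a unitary family
continuously and cutting the manifold into layers. The second is the
nodal--magnetic theorem \cite{Ber13,CdV13,BerWey}, which is followed by a
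second-order perturbation calculation and a time-reversal argument. The
third is the generic simplicity and non-vanishing of eigenfunctions
\cite{Fri05,BerLiu}, in the form developed in \cite{ABB18,Alon}.

The proof given here assumes none of the three. It has the following steps.
\begin{enumerate}
\item Weyl's equidistribution theorem, applied to a continuous window in
the eigenphase, produces the torus integral directly
(Theorem~\ref{thm:average}).
\item The matrix in the integrand is evaluated on gradients and on flows
by substituting two explicit vectors. Its positive index is then seen to
be the nodal surplus (Lemma~\ref{lem:count} and
Proposition~\ref{prop:H}).
\item Genericity follows from the formula for the first derivative of an
eigenphase, without an induction on graphs
(Proposition~\ref{prop:generic}).
\end{enumerate}

Several ideas are borrowed. The torus flow is due to Barra and Gaspard
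\cite{BarGas}. Step (1) combines two devices of Berkolaiko and Winn
\cite{BerWin}: thickening the secular manifold, and shifting all
eigenphases at once. Counting eigenvalues by the index of a
Dirichlet-to-Neumann map is classical \cite{Fri91}. The splitting into
gradients and flows in step (2) comes from Colin de Verdi\`ere
\cite{CdV13} and from Bronski, DeVille and Ferguson \cite{BDF}. The work
closest to that step is by Berkolaiko, Bronski and Goresky \cite{BBG}, who
show that on a discrete graph the magnetic Hessian is dual to a weighted
form on the cycle space; Proposition~\ref{prop:H} is a scattering
counterpart of their result. Perturbation theory in the edge lengths was
used for generic simplicity by Friedlander \cite{Fri05}, and another proof
of simplicity is outlined in \cite{CdV15}. Our contribution is the
substitution in step (2), the argument for step (3), and the resulting
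short route to the theorem.

\section{Definitions and preliminaries}

Let $\Gamma$ be a graph with $E\ge1$ edges and $V$ vertices, possibly with
loops and multiple edges. A loop contributes two to the degree of its
vertex. The standing assumption is that of \cite{ABB}.

\begin{ass}\label{ass}
$\Gamma$ is finite and connected, and no vertex has degree two.
\end{ass}

Put $\beta=E-V+1$. Edge lengths $\ell\in\R_+^E$ turn $\Gamma$ into a metric
graph $\Gamma_\ell$. Its Neumann--Kirchhoff Laplacian is the operator of
the form $\int|u'|^2$ on continuous, edgewise $H^1$ functions
\cite{BerKuc}. We write $0=k_1^2<k_2^2\le\cdots$ for its eigenvalues and
$f_n$ for corresponding real eigenfunctions.

\begin{defn}
The eigenvalue $k_n^2$ is \emph{generic}, written $n\in\G$, if it is simple
and $f_n$ is nonzero at all vertices. In that case
$\sigma(n):=|f_n^{-1}(0)|-(n-1)$. The \emph{nodal surplus distribution} is
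\begin{equation}\label{eq:P}
P(\sigma=s):=\lim_{m\to\infty}
\frac{|\{n\in\G: n\le m,\ \sigma(n)=s\}|}{|\{n\in\G: n\le m\}|}.
\end{equation}
\end{defn}

Each edge $e$ gives two directed edges, or \emph{bonds}, $e$ and $\hat e$.
A bond $j$ runs from $o(j)$ to $t(j)$, and $\hat j$ is its reversal. Let
$\T=\R/2\pi\Z$, and let $d\kappa$ be the uniform \emph{probability} measure
on $\T^E$. For $\kappa\in\T^E$ we set $\kappa_{\hat e}=\kappa_e$. For
$a\in\C^{2E}$, let $\mean a_v$ be the mean of $a_j$ over the bonds with
$t(j)=v$.

\begin{defn}
The \emph{unitary evolution matrix} $U_\kappa=\diag(e^{i\kappa_j})S$ is
given by
\begin{equation}\label{eq:U}
(U_\kappa a)_j=e^{i\kappa_j}\big(2\mean a_{o(j)}-a_{\hat j}\big).
\end{equation}
Here $S=U_0$ is the real orthogonal bond scattering matrix.
\end{defn}

Let $Z_e$ be the diagonal matrix with entry $1$ at $e$, entry $-1$ at
$\hat e$, and zeros elsewhere. Put $\Pi_e=Z_e^2$ and
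$\bL=\sum_e\ell_e\Pi_e$. The subspace
\[
\Vs:=\{a\in\C^{2E}: a_e=a_{\hat e}\text{ for every loop }e\}
\]
is invariant under $U_\kappa$ and $\Pi_e$. We denote by $a_1,\dots,a_N$ an
orthonormal eigenbasis of $U_\kappa|_{\Vs}$, with eigenvalues
$e^{i\theta_1},\dots,e^{i\theta_N}$. The indices $n$ label eigenvectors,
while $e$ and $j$ label entries. Then
\begin{equation}\label{eq:D}
D:=\sum_{n=1}^N a_n^*\bL a_n=\tr_{\Vs}\bL=2L-L_{\mathrm{loops}},
\end{equation}
where $L$ and $L_{\mathrm{loops}}$ are the total lengths of all edges and
of the loops.

For a scalar $\theta$, write $\kappa-\theta$ for
$\kappa-\theta(1,\dots,1)$, so that
$U_{\kappa-\theta}=e^{-i\theta}U_\kappa$. With
$\partial_e=\partial/\partial\kappa_e$ we have
$\partial_eU_\kappa=i\Pi_eU_\kappa$. Differentiating
$U_\kappa a=e^{i\theta}a$ along a smooth family and multiplying by $a^*$
gives the familiar formula \cite{KotSmi}
\begin{equation}\label{eq:HF}
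\|a\|^2\,\dot\theta=\sum_e\dot\kappa_e\,a^*\Pi_ea .
\end{equation}

We write $\ind$ for the negative index of a symmetric matrix or quadratic
form. Apart from textbook linear algebra, analysis and probability, we use
two classical results.

\emph{Weyl's theorem} \cite{Weyl}. If the entries of $\ell$ are rationally
independent and $F\in C(\T^E)$, then
$\frac1K\int_0^KF(k\ell)\,dk\to\int F\,d\kappa$ as $K\to\infty$.

\emph{Rellich's theorem} \cite[Ch.~II, Thm.~1.10 and \S6.2]{Kato}. A
unitary matrix depending analytically on $k\in\R$ has real eigenphases and
orthonormal eigenvectors that depend analytically on $k$.

\section{Main results}

For a unitary matrix $U$, let $g(U)=i(1+U)(1-U)^+$, where $(1-U)^+$ is zero
on $\ker(1-U)$ and inverts $1-U$ on the orthogonal complement. The matrix
$g(U)$ is Hermitian, and so is the $E\times E$ matrix
\[
\big(\bH_n(\kappa)\big)_{e,e'}
:=a_n^*Z_e\,g(e^{-i\theta_n}U_\kappa)\,Z_{e'}a_n .
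\]
Let $I_s^+$ be the indicator function of the Hermitian matrices with
exactly $s$ positive eigenvalues.

\begin{thm}[{\cite[Theorems 3.7 and 5.12]{ABB}}]\label{thm:main}
For rationally independent $\ell\in\R_+^E$ the limits \eqref{eq:P} exist,
and
\begin{equation}\label{eq:main}
P(\sigma=s)=\int_{\T^E}\sum_{n=1}^N I_s^+\big(\bH_n(\kappa)\big)\,
\frac{a_n^*\bL a_n}{2L-L_{\mathrm{loops}}}\,d\kappa .
\end{equation}
The integral does not depend on the choice of eigenbases.
\end{thm}

For a graph without loops, $N=2E$ and the denominator is $\tr\bL$.

In a \emph{stower}, every edge is a loop or ends at a vertex of degree one.
A \emph{mandarin} has two vertices and no loops. The next statement
contains \cite[Theorem 3.4]{ABB}.

\begin{thm}\label{thm:clt}
Let $\Gamma$ be a stower or a mandarin, with rationally independent
lengths. Then $\sigma$ can be coupled with $X\sim\Bin(\beta,\frac12)$ so
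that $|\sigma-X|\le1$. Consequently
$\big|\sqrt{\var\sigma}-\frac12\sqrt\beta\big|\le1$, and along any sequence
of such graphs with $\beta\to\infty$,
\[
\frac{\sigma-\beta/2}{\sqrt{\var\sigma}}\longrightarrow N(0,1)
\quad\text{in distribution.}
\]
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:average} and
\ref{sec:nodal}, and Theorem~\ref{thm:clt} in Section~\ref{sec:clt}.

\section{Secular averages}\label{sec:average}

This section converts averages along the line $k\ell$ into torus integrals.
Let $\Sigma$ be the compact set of $\kappa\in\T^E$ for which $1$ is an
eigenvalue of $U_\kappa|_{\Vs}$. A \emph{crossing} is a number $k>0$ with
$k\ell\in\Sigma$, counted with the multiplicity of that eigenvalue.

For $h\in C(\T^E)$ and $\psi\in C(\T)$, put
\[
F_{h,\psi}(\kappa):=\sum_{n=1}^N h(\kappa-\theta_n)\,\psi(\theta_n)\,
a_n^*\bL a_n .
\]
This function is continuous and independent of the eigenbasis. Indeed, if
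$h$ and $\psi$ are characters it equals
$h(\kappa)\tr_{\Vs}(\bL U_\kappa^m)$ for some $m\in\Z$, and the general
case follows by uniform approximation. By \eqref{eq:D}, the formula
\begin{equation}\label{eq:mu}
\int h\,d\mu_\ell:=\frac1D\int_{\T^E}\sum_{n=1}^N
h(\kappa-\theta_n)\,a_n^*\bL a_n\,d\kappa
\end{equation}
defines a probability measure $\mu_\ell$ on $\Sigma$. It extends to bounded
Borel $h$ by the monotone class theorem.

\begin{thm}\label{thm:average}
There are $DK/2\pi+O(1)$ crossings $k\le K$. If $\ell$ is rationally
independent, the empirical distribution of the corresponding points $k\ell$
converges weakly to $\mu_\ell$ as $K\to\infty$.
\end{thm}

\begin{proof}
Along $\kappa=k\ell$, choose $\theta_n(k)$ and $a_n(k)$ by Rellich's
theorem. By \eqref{eq:HF},
\[
\theta_n'=a_n^*\bL a_n\ge\min_e\ell_e,\qquad \sum_n\theta_n'=D .
\]
The crossings are the solutions of $\theta_n(k)\in2\pi\Z$, which gives the
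first claim.

Fix $h\in C(\T^E)$ and a small $\varepsilon>0$. Let $\psi\ge0$ be continuous
on $\T$ and supported in $[-\varepsilon,\varepsilon]$, with
$\int_{-\pi}^{\pi}\psi=1$. Replacing $\kappa$ by $\kappa+t$ adds $t$ to each
$\theta_n$ and changes neither $a_n$ nor $\kappa-\theta_n$. Averaging over
$t\in\T$ therefore gives
\[
\int F_{h,\psi}\,d\kappa=\frac{D}{2\pi}\int h\,d\mu_\ell .
\]
By Weyl's theorem, this number is the limit of
\[
\frac1K\int_0^KF_{h,\psi}(k\ell)\,dk
=\frac1K\sum_n\int_0^K h(k\ell-\theta_n)\,\psi(\theta_n)\,\theta_n'\,dk .
\]
The measures $\psi(\theta_n)\theta_n'\,dk$ consist of one bump of mass one
around each crossing $k_*$, apart from $O(1)$ bumps at the ends of $[0,K]$.
On that bump, $k\ell-\theta_n$ is within $O(\varepsilon)$ of $k_*\ell$ in
$\T^E$, uniformly in $k_*$. Hence the last display differs from
$\frac1K\sum_{k_*\le K}h(k_*\ell)$ by $O(\omega(\varepsilon)+1/K)$, where
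$\omega$ is the modulus of continuity of $h$. Let $K\to\infty$ and then
$\varepsilon\to0$.
\end{proof}

\section{The nodal surplus distribution}\label{sec:nodal}

We now express both the nodal surplus and the matrices $\bH_n$ through the
vertex values of an eigenfunction. We then show that these expressions
apply almost everywhere, and deduce Theorem~\ref{thm:main}. In formulas for
a single bond $j$, we abbreviate $o(j)$ and $t(j)$ to $o$ and $t$.

\subsection{The nodal surplus in terms of vertex values}

Call $\kappa$ \emph{non-resonant} if $\sin\kappa_e\ne0$ for all $e$. For
such $\kappa$ and $x\in\C^V$, define
\begin{gather}
p_j(x):=\frac{x_t\cos\kappa_j-x_o}{\sin\kappa_j},\qquad
(Mx)_v:=\sum_{t(j)=v}p_j(x),\label{eq:M}\\
a(x)_j:=x_t-ip_j(x)=\frac{e^{i\kappa_j}x_t-x_o}{i\sin\kappa_j}.\label{eq:a}
\end{gather}
The real symmetric matrix $M=M(\kappa)$ is the Dirichlet-to-Neumann matrix
of the vertex set. Note that $a(x)\in\Vs$, and that
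$|a(x)_j|=|a(x)_{\hat j}|$ when $x$ is real.

\begin{lem}\label{lem:dict}
For non-resonant $\kappa$, the map $x\mapsto a(x)$ is an isomorphism from
$\ker M$ onto $\ker(1-U_\kappa)$, with inverse $a\mapsto\mean a$.
\end{lem}

\begin{proof}
By \eqref{eq:U}, $U_\kappa a=a$ means that
\begin{equation}\label{eq:fixed}
e^{-i\kappa_j}a_j+a_{\hat j}=2x_{o(j)}\quad\text{for all }j
\end{equation}
holds with $x=\mean a$. For any given $x$, solving the equations for $j$
and $\hat j$ together shows that $a(x)$ is the only solution of
\eqref{eq:fixed}. Its means are $x_v-i(Mx)_v/\deg v$, and they equal $x_v$
exactly when $Mx=0$.
\end{proof}

\begin{defn}
A non-resonant $\kappa$ is \emph{admissible} if $\ker M$ is spanned by one
real vector $x$ without zero entries. For such $\kappa$, put
\[
r_e:=\frac{\sin\kappa_e}{x_{o(e)}x_{t(e)}},\qquad R:=\diag(r_e),\qquad
\bsigma(\kappa):=\ind R-\ind M .
\]
\end{defn}

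\begin{lem}\label{lem:count}
If $k>0$ and $\kappa=k\ell$ is admissible, then $k=k_n$ for some $n\in\G$,
and $\sigma(n)=\bsigma(\kappa)$.
\end{lem}

\begin{proof}
For $y\in\R^V$, let $u_y$ be the edgewise solution of $-u''=k^2u$ with
vertex values $y$. Its derivative at the end of the bond $j$ is $kp_j(y)$,
so it satisfies the Kirchhoff conditions exactly when $My=0$. Thus $k=k_n$
with $n\in\G$, and we may take $f_n=u_x$.

The form $Q(u)=\int(|u'|^2-k^2|u|^2)$ has index $n-1$. Its domain is the
direct sum of the functions vanishing at all vertices and the functions
$u_y$. Integration by parts shows that the summands are $Q$-orthogonal and
that $Q(u_y)=k\,y^TMy$. The edge $e$ has
$m_e=\lfloor k\ell_e/\pi\rfloor$ Dirichlet eigenvalues below $k^2$, so
\[
n-1=\sum_em_e+\ind M .
\]
The zeros of $f_n$ on $e$ are $\pi/k$ apart, so there are $m_e$ or $m_e+1$
of them. Their number is even exactly when $x_ox_t>0$. As $\sin k\ell_e$
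has the sign $(-1)^{m_e}$, there are $m_e+1$ zeros exactly when $r_e<0$.
Hence $f_n$ has $\sum_em_e+\ind R$ zeros.
\end{proof}

\subsection{The matrix in the integrand}

Extend vectors $w\in\R^E$ to bonds by $w_{\hat e}=-w_e$; the weights $r$,
like $\kappa$, are the same on both bonds of an edge. The \emph{gradient}
of $\phi\in\R^V$ is $(\nabla\phi)_j=\phi_t-\phi_o$. The space of
\emph{flows},
\[
\F:=\ker\nabla^T=\Big\{J\in\R^E:\sum_{t(j)=v}J_j=0\text{ for all }v\Big\},
\]
has dimension $\beta$. We write $R|_\F$ for the form $J^TRJ$ on $\F$.

\begin{lem}[cf.\ \cite{CdV13,BDF,BBG}]\label{lem:split}
At an admissible point, $\R^E=\Ran\nabla\oplus R\F$, and $R|_\F$ is
non-degenerate with index $\bsigma(\kappa)$.
\end{lem}

\begin{proof}
Since $Mx=0$, definition \eqref{eq:M} gives
$x_v(M\diag(x)\phi)_v=\sum_{t(j)=v}(\phi_t-\phi_o)/r_j$. That is,
\[
\diag(x)\,M\diag(x)=\nabla^TR^{-1}\nabla .
\]
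If $\nabla\phi\in R\F$, this matrix annihilates $\phi$, so $\phi$ is
constant and $\nabla\phi=0$. Counting dimensions gives the direct sum. The
summands are orthogonal for the non-degenerate form $w^TR^{-1}w$, whose
index is $\ind R$. On the first summand this form has index $\ind M$, and
at $w=RJ$ it equals $J^TRJ$.
\end{proof}

\begin{prop}\label{prop:H}
Let $\kappa$ be admissible, let $a=a(x)$, and let
$H_{e,e'}=a^*Z_eg(U_\kappa)Z_{e'}a$. Then
\begin{equation}\label{eq:H}
H(\nabla\phi+RJ)=-4J\qquad(\phi\in\R^V,\ J\in\F).
\end{equation}
In particular, $H$ is real and has exactly $\bsigma(\kappa)$ positive
eigenvalues.
\end{prop}

\begin{proof}
Write $U=U_\kappa$. Given $w\in\R^E$, suppose that $b$ solves
$(b-Ub)_j=w_ja_j$ for all $j$. Then $g(U)\sum_ew_eZ_ea$ differs from
$i(b+Ub)$ by a multiple of $a$. Since
$a^*Z_ea=|a_e|^2-|a_{\hat e}|^2=0$, we obtain
\[
(Hw)_e=\tau_e-\tau_{\hat e},\qquad \tau_j:=i\,\overline{a_j}\,(b+Ub)_j .
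\]

For $w=\nabla\phi$, take $b_j=\phi_ta_j$. By \eqref{eq:U},
$(Ub)_j=\phi_oa_j$, so $b$ is a solution. Here
$\tau_j=i(\phi_t+\phi_o)|a_j|^2$ is unchanged when $j$ is reversed. Hence
$Hw=0$.

For $w=RJ$, take $b_j=iJ_j/x_t$. Since $J$ is a flow, $\mean b=0$, and
\eqref{eq:U} gives $(Ub)_j=ie^{i\kappa_j}J_j/x_o$. By \eqref{eq:a},
$(b-Ub)_j=r_jJ_ja_j$, as required, and
\[
\tau_j=iJ_j\,
\frac{(x_o-e^{-i\kappa_j}x_t)(x_o+e^{i\kappa_j}x_t)}{x_ox_t\sin\kappa_j}
=-2J_j+\frac{iJ_j(x_o^2-x_t^2)}{x_ox_t\sin\kappa_j}.
\]
The last fraction is unchanged when $j$ is reversed. Hence $Hw=-4J$.

This proves \eqref{eq:H}. For $w=\nabla\phi+RJ$ it gives $w^THw=-4J^TRJ$,
and Lemma~\ref{lem:split} completes the proof.
\end{proof}

\subsection{Almost every point is admissible}

\begin{prop}\label{prop:generic}
Let $E\ge2$. For almost every $\kappa\in\T^E$, the points
$\kappa-\theta_1,\dots,\kappa-\theta_N$ are all admissible.
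\end{prop}

The idea is that a persistent zero at a vertex produces a second
eigenfunction, while two persistent eigenfunctions combine into a wave
travelling around a cycle. We repeatedly use the fact that an analytic
function on a ball either vanishes identically or has a null zero set. In
particular, an analytic matrix has constant rank off a closed null set.

\begin{proof}
The number of distinct eigenvalues of $U_\kappa|_{\Vs}$ is the dimension of
the span of its powers, so it is constant off a closed null set. There the
eigenvalues do not split, and by the Riesz integral formula they and their
spectral projections are locally analytic. Fix a ball $B$ carrying one such
eigenphase $\theta$, and put $\xi=\kappa-\theta(\kappa)$. It suffices to
show that $\xi$ is admissible for almost every $\kappa\in B$. Every
eigenvector $a\in\Vs$ belonging to $\theta$ extends locally to an analytic
family, so \eqref{eq:HF} gives
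\begin{equation}\label{eq:mass}
|a_e|^2+|a_{\hat e}|^2=\|a\|^2\,\partial_e\theta .
\end{equation}

\emph{Step 1: no $\sin\xi_e$ vanishes identically.} Otherwise
$\theta-\kappa_e$ is constant, and by \eqref{eq:mass} such an eigenvector
$a$ is supported on $\{e,\hat e\}$. Some end of $e$, say $v=t(e)$, is the
origin of a bond $j$ of another edge. The $j$-th entry of the eigenvalue
equation gives $\mean a_v=0$. Thus $a_e=0$; for a loop this uses
$a_e=a_{\hat e}$. The $\hat e$-th entry then gives $a_{\hat e}=0$, so
$a=0$, a contradiction.

\emph{Step 2: restriction to the support.} After discarding a closed null
set and passing to smaller balls, we may assume that $\xi$ is non-resonant
on $B$, and that each $\partial_e\theta$ is either positive on $B$ or
identically zero. Call $e$ \emph{active} in the first case. By
Lemma~\ref{lem:dict}, $\ker M(\xi)\neq0$. By \eqref{eq:mass} and
\eqref{eq:fixed},
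\begin{equation}\label{eq:inactive}
\text{every $x\in\ker M(\xi)$ vanishes at both ends of every inactive edge.}
\end{equation}
Let $\Gamma'$ be the graph formed by the active edges, and let $M'$ be its
matrix \eqref{eq:M} at $\xi$. By \eqref{eq:inactive}, restriction embeds
$\ker M(\xi)$ in $\ker M'$. We may also assume that $M'$ has constant rank
on $B$, so that its real kernel vectors extend to analytic families.
Neither Lemma~\ref{lem:dict} nor \eqref{eq:HF} uses Assumption~\ref{ass},
so \eqref{eq:mass} applies to $\Gamma'$ too. With $a(y)$ computed on
$\Gamma'$ at $\xi$, it reads
\begin{equation}\label{eq:similar}
2|a(y)_j|^2=\|a(y)\|^2\,\partial_j\theta>0
\end{equation}
for every real nonzero $y\in\ker M'$ and every bond $j$ of $\Gamma'$.

\emph{Step 3: $\dim\ker M'=1$.} Suppose not. At any point of $B$, choose
real $y,z\in\ker M'$ that are orthonormal for the norm $\|a(\cdot)\|$. By
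\eqref{eq:similar}, the real-linear map $a(\cdot)_j$ is a similarity into
$\C$, so
\[
a(z)_j=\pm i\,a(y)_j\ne0 .
\]
Then $\Gamma'$ has no vertex of degree one, since on the bond into such a
vertex both numbers would be real. Fix a cycle $C$ in $\Gamma'$, possibly
a loop. Put $\zeta=y+iz$. For each bond, either $a(\zeta)_j=0$ or
$a(\bar\zeta)_j=0$. By \eqref{eq:a} this says that
$\zeta_o=e^{\pm i\xi_j}\zeta_t$, and these values are nonzero because
$a(y)_j\ne0$. Going once around $C$ yields
$\sum_{e\in C}\pm\xi_e\in2\pi\Z$.

By analyticity, one choice of signs works on all of $B$. Thus the
nonconstant function $\sum_{e\in C}\pm\kappa_e$ differs by a constant from
an integer multiple of $\theta$, and all edges outside $C$ are inactive.
Since $\Gamma$ has no vertex of degree two, every vertex of $\Gamma$ meets
such an edge. Now \eqref{eq:inactive} gives $\ker M(\xi)=0$, a
contradiction.

\emph{Step 4: no entry vanishes identically.} Let $x$ be a real analytic
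family spanning $\ker M'$, and suppose that $x_v\equiv0$ for a vertex $v$
of $\Gamma'$. For each bond $j$ of $\Gamma'$ ending at $v$, we have
$a(x)_j=-ip_j(x)\ne0$ by \eqref{eq:similar}. In particular, $j$ is not a
loop. At a point of $B$, differentiate in the direction with
$\dot\kappa_j=1/p_j(x)$ on these edges and $\dot\kappa_e=0$ on the others.
By \eqref{eq:similar},
\[
\|a(x)\|^2\,\dot\theta=2\sum_{t(j)=v}p_j(x)=2(M'x)_v=0,
\]
so $\dot\xi=\dot\kappa$. Let $\delta_v$ be the unit vector at $v$. With $x$
held fixed, the quantities $p_j(x)=-x_o/\sin\xi_j$ and
$p_{\hat j}(x)=x_o\cot\xi_j$ have derivatives
\[
-\cot\xi_j=-p_j(\delta_v)\qquad\text{and}\qquad
1/\sin\xi_j=-p_{\hat j}(\delta_v).
\]
Hence $\dot M'x=-M'\delta_v$, and differentiating $M'x=0$ gives
$M'(\delta_v-\dot x)=0$. This kernel vector has entry $1$ at $v$, so it is
not a multiple of $x$. This contradicts Step 3.

For almost every $\kappa\in B$, therefore, $x$ has no zero entry. By Steps
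2 and 3 it is the restriction of a vector in $\ker M(\xi)$, so by
\eqref{eq:inactive} no inactive edge meets $\Gamma'$. As $\Gamma$ is
connected, $\Gamma'=\Gamma$, and $\xi$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $E=1$, the graph is an interval, every eigenvalue is generic, and
$\sigma\equiv0$. The eigenvalues of $U_\kappa$ are $\pm e^{i\kappa}$, so
$\bH_n=0$ and \eqref{eq:main} holds. Assume now that $E\ge2$.

For $0\le s\le\beta$, let $\Sigma_s\subset\Sigma$ be the set of admissible
points with $\bsigma=s$. It is open in $\Sigma$. Indeed, at nearby points
of $\Sigma$ the matrix $M$ is still singular by Lemma~\ref{lem:dict}, its
$V-1$ nonzero eigenvalues keep their signs, and its kernel moves
continuously. By Proposition~\ref{prop:generic} and \eqref{eq:mu}, the
disjoint open sets $\Sigma_s$ have total $\mu_\ell$-measure one, so their
boundaries in $\Sigma$ are $\mu_\ell$-null. By Theorem~\ref{thm:average},
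the crossings with $k\ell\in\Sigma_s$ have limiting proportion
$\mu_\ell(\Sigma_s)$, and the non-admissible crossings have proportion
zero.

By Lemmas~\ref{lem:dict} and \ref{lem:count}, a crossing with
$k\ell\in\Sigma_s$ has multiplicity one and gives a generic eigenvalue of
surplus $s$. Conversely, every generic eigenvalue $k^2>0$ gives a crossing.
To see this, let $f$ be its eigenfunction, and let $a_j$ be the value of
$f-if'/k$ at the end of the bond $j$. The Kirchhoff condition gives
$\mean a_v=f(v)$. Along $j$, the function $f-if'/k$ is multiplied by
$e^{ik\ell_j}$, which by \eqref{eq:U} says that $U_{k\ell}a=a$. The
orthogonal projection of $a$ to $\Vs$ is also fixed, and it is nonzero
because it has the same means.

It follows that the limit \eqref{eq:P} exists and that
\begin{equation}\label{eq:law}
P(\sigma=s)=\mu_\ell(\Sigma_s).
\end{equation}
Finally, for almost every $\kappa$ each point $\kappa-\theta_n$ is
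admissible. Then $a_n$ is a nonzero multiple of the vector $a(x)$ at that
point, whichever eigenbasis is chosen, and Proposition~\ref{prop:H} gives
$I_s^+(\bH_n(\kappa))=1_{\Sigma_s}(\kappa-\theta_n)$. Taking
$h=1_{\Sigma_s}$ in \eqref{eq:mu} turns \eqref{eq:law} into
\eqref{eq:main}. \qed

\section{Mandarins and stowers: proof of Theorem \ref{thm:clt}}
\label{sec:clt}

As in \cite[Section 7]{ABB}, we compare $\bsigma$ with the number of
negative values among the $\sin\kappa_e$. Let $\mu_e$ be the probability
measure \eqref{eq:mu} with $\bL$ replaced by $\Pi_e$ and $D$ by
$\tr_{\Vs}\Pi_e$. Then $\mu_\ell$ is a convex combination of the $\mu_e$.
The following fact corresponds to \cite[Lemma 6.7]{ABB}.

\begin{lem}\label{lem:marginal}
Under $\mu_e$, the coordinates $\kappa_{e'}$ with $e'\ne e$ are independent
and uniform.
\end{lem}

\begin{proof}
Let $q\in\Z^E\setminus\{0\}$ have $q_e=0$, and put $m=-\sum_{e'}q_{e'}$.
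The Fourier coefficient $\int e^{iq\cdot\kappa}\,d\mu_e$ is proportional to
$\int e^{iq\cdot\kappa}\tr_{\Vs}(\Pi_eU_\kappa^m)\,d\kappa$. If $m=0$, the
trace is constant and the integral vanishes. If $m\ne0$, the trace equals
$(im)^{-1}\partial_e\tr_{\Vs}U_\kappa^m$, and the integral over $\kappa_e$
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We may assume that $E\ge2$. By \eqref{eq:law} we can realize $\sigma$ as
$\bsigma(\kappa)$, by first drawing an edge $e$ and then drawing $\kappa$
from $\mu_e$.

On a stower, the flows are the vectors supported on the loops. By
Lemma~\ref{lem:split}, $\sigma$ is the number of loops $e'$ with
$\sin\kappa_{e'}<0$. Let $X$ be the same count, except that if $e$ is a
loop its contribution is replaced by an independent fair coin. Then
$|\sigma-X|\le1$, and $X\sim\Bin(\beta,\frac12)$ by
Lemma~\ref{lem:marginal}.

On a mandarin, let $X$ be the number of edges $e'\ne e$ with
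$\sin\kappa_{e'}<0$. Since $E=\beta+1$, again $X\sim\Bin(\beta,\frac12)$.
The number of $e'\ne e$ with $r_{e'}<0$ is $X$ or $\beta-X$, according to
the sign of $x_1x_2$. The edge $e$ adds $0$ or $1$ to $\ind R$, and the
singular $2\times2$ matrix $M$ has index $0$ or $1$. Therefore
\[
\big|\,|\sigma-\tfrac\beta2|-|X-\tfrac\beta2|\,\big|\le1 .
\]
The law of $\sigma$ is symmetric about $\beta/2$, as first shown in
\cite{ABB18}. Indeed, $\kappa\mapsto-\kappa$ preserves $\mu_\ell$ because
$U_{-\kappa}=\overline{U_\kappa}$. It changes the signs of $M$ and $R$, so
it sends $\bsigma$ to $\beta-\bsigma$ by Lemma~\ref{lem:split}. With an
independent fair sign $\eta$, the pair
$\frac\beta2+\eta|\sigma-\frac\beta2|$ and
$\frac\beta2+\eta|X-\frac\beta2|$ is thus the required coupling.

The variance bound follows from the triangle inequality in $L^2$, and the
Gaussian limit from the de Moivre--Laplace theorem for $X$.
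\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} L.~Alon, \emph{Generic Laplacian eigenfunctions on metric
graphs}, arXiv:2203.16111.

\bibitem{ABB18} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics
on quantum graphs}, Comm. Math. Phys. 362 (2018); arXiv:1709.10413.

\bibitem{ABB} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Universality of
nodal count distribution in large metric graphs}, arXiv:2106.06096.

\bibitem{BarGas} F.~Barra and P.~Gaspard, \emph{On the level spacing
distribution in quantum graphs}, J. Stat. Phys. 101 (2000).

\bibitem{Ber08} G.~Berkolaiko, \emph{A lower bound for nodal count on
discrete and metric graphs}, Comm. Math. Phys. 278 (2008).

\bibitem{Ber13} G.~Berkolaiko, \emph{Nodal count of graph eigenfunctions
via magnetic perturbation}, Anal. PDE 6 (2013); arXiv:1110.5373.

\bibitem{BBG} G.~Berkolaiko, J.~C.~Bronski and M.~Goresky, \emph{Cycle
intersection form and oscillation of graph eigenfunctions},
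arXiv:2507.22200.

\bibitem{BG26} G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models
of quantum chaos: an introduction and some recent applications},
arXiv:2604.12690.

\bibitem{BerKuc} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to
Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BerLiu} G.~Berkolaiko and W.~Liu, \emph{Simplicity of eigenvalues
and non-vanishing of eigenfunctions of a quantum graph}, J. Math. Anal.
Appl. 445 (2017); arXiv:1601.06225.

\bibitem{BerWey} G.~Berkolaiko and T.~Weyand, \emph{Stability of
eigenvalues of quantum graphs with respect to magnetic perturbation and the
nodal count of the eigenfunctions}, Philos. Trans. R. Soc. A 372 (2014).

\bibitem{BerWin} G.~Berkolaiko and B.~Winn, \emph{Relationship between
scattering matrix and spectrum of quantum graphs}, Trans. Amer. Math. Soc.
362 (2010); arXiv:0801.4104.

\bibitem{BDF} J.~C.~Bronski, L.~DeVille and T.~Ferguson, \emph{Graph
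homology and stability of coupled oscillator networks}, SIAM J. Appl. Math.
76 (2016).

\bibitem{CdV13} Y.~Colin de Verdi\`ere, \emph{Magnetic interpretation of
the nodal defect on graphs}, Anal. PDE 6 (2013).

\bibitem{CdV15} Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on
quantum graphs and the Gau\ss{} map of the determinant manifold}, Ann.
Henri Poincar\'e 16 (2015); arXiv:1311.5449.

\bibitem{Fri91} L.~Friedlander, \emph{Some inequalities between Dirichlet
and Neumann eigenvalues}, Arch. Rational Mech. Anal. 116 (1991).

\bibitem{Fri05} L.~Friedlander, \emph{Genericity of simple eigenvalues for
a metric graph}, Israel J. Math. 146 (2005).

\bibitem{GSW} S.~Gnutzmann, U.~Smilansky and J.~Weber, \emph{Nodal counting
on quantum graphs}, Waves Random Media 14 (2004).

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{KotSmi} T.~Kottos and U.~Smilansky, \emph{Periodic orbit theory
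and spectral statistics for quantum graphs}, Ann. Physics 274 (1999).

\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.
Eins}, Math. Ann. 77 (1916).

\end{thebibliography}

\end{document}
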